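\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Gr}{\mathrm{Greedy}}
\newcommand{\spn}{\mathrm{span}}

\title{Universally Truthful Matroid Auctions\\ with Interdependent Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider welfare maximization when the set of winners is constrained by a matroid and each bidder's value is a known submodular function of everybody's private signals. The best known ratio of a universally truthful auction for this problem has been 4 since 2019, although it has been improved for a single item. We show that 4 is not optimal: there is an efficient universally truthful auction with ratio $25/7<3.58$ for every matroid and all finite signal spaces. We also obtain ratio $19/5$ for subadditive valuations, and the optimal ratio 3 when each value is determined by the bidder's own signal and the strongest outside signal. For general submodular valuations the best lower bound is 3, and we do not close the remaining gap.
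\end{abstract}

\section{Introduction}

Vickrey's auction~\cite{Vic} rests on the premise that bidders know what the good is worth to them. Milgrom and Weber~\cite{MW} studied a model without this premise, that of {\em interdependent values}: each bidder observes a private signal, and her value is a function of all the signals. Efficiency survives in this model under {\em single crossing}, the condition that a bidder's signal moves her own value at least as much as it moves anybody else's (see~\cite{RTC}). Without such a condition a bidder may lose by reporting good news, and in the worst case no truthful auction does better than handing the item to a random bidder~\cite{EFFG}.

Eden, Feldman, Fiat, Goldner and Karlin~\cite{EFFGK} found a different assumption under which a constant fraction of the optimal welfare can be recovered. It is {\em submodularity over signals} (SOS): a signal matters less when the other signals are higher. Their auction uses a random half of the bidders purely as a source of information, and serves the best feasible subset of the other half. It has approximation ratio 4 under any downward-closed constraint, and it is {\em universally truthful}, that is, truthful for every outcome of its coins. They also proved a lower bound of 2, and left the gap open.

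Most of the progress since then concerns a single item. Lu, Sun and Zhou~\cite{LSZ} obtained ratio about $3.315$ with an auction that is truthful in expectation, and Feldman~\cite{Fel} recently showed that the optimal ratio of universally truthful single-item auctions is exactly 3. Matroids are the natural next case: they include the sale of several identical items, unit-demand bidders who each want one item from a known set, and spanning-tree constraints. Here the published improvements need extra assumptions. Amer and Talgam-Cohen~\cite{AT} obtain ratio 2, with truthfulness in expectation, when signals are binary, and Feldman~\cite{Fel} obtains ratio $c$ when single crossing holds up to a factor $c$. Other lines of work let the valuation functions be private too~\cite{EGZ,EFGMM,EFMM}, or study the complexity of finding the best auction for a given instance~\cite{LMX}.

In this paper we ask whether a universally truthful auction can beat 4 on all matroids, assuming nothing but SOS. The answer is yes: we achieve $25/7$ in polynomial time (Theorem~\ref{thm:main}). The answer remains yes for valuations that are merely subadditive over signals, with ratio $19/5$ (Theorem~\ref{thm:subadditive}). For valuations determined by the bidder's own signal and the strongest outside signal, we show that the optimal ratio on matroids is exactly 3 (Theorem~\ref{thm:single}). We fall short of determining the optimal ratio for all SOS valuations, which lies between 3 and $25/7$.

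Our results rest on identifying where the sampling auction of~\cite{EFFGK} loses its factor of 4. An exchange argument shows that, on a matroid, a bidder of the optimal solution who has value $V$ accounts for expected welfare at least $(7V-3w)/16$. Here $w$ is the largest value that any one signal gives her on its own. Thus the auction does badly only on bidders whose value comes mostly from one signal. For such bidders we design a second auction, in which each bidder points to her most important rival and a random order selects a set of bidders none of whom points to another. In that auction the same bidder accounts for $w/3$, and a suitable mixture of the two auctions cancels $w$.

The closest work to ours is Feldman's~\cite{Fel}, from which we borrow two ideas. The first is to rank signals by their effect in isolation, and to let a bidder win only if a designated rival precedes her in a random order. The second, from her analysis of sampling under approximate single crossing, is to pair the outcome in which an optimal bidder is sampled with the one in which she is not. (That a strong rival helps the sampling auction was observed earlier in~\cite{LSZ}.) Her auction serves the first bidder who passes a threshold, which is dangerous on a matroid, because early bidders of small value may together span a late bidder of enormous value. We therefore designate a separate rival for each bidder, and use the random order only to decide who withdraws. The remaining conflicts are resolved by weight, with each bidder compared to her rivals as they would look without her signal. That last device comes from the work on private valuations~\cite{EGZ,EFMM}.

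\section{Preliminaries}

There is a set $N=\{1,\ldots,n\}$ of bidders, $n\geq 2$, and a matroid $M$ on $N$ whose independent sets are the sets of bidders that can be served together. Bidder $j$ has a private signal $s_j$ from a finite totally ordered set, whose least element we denote by 0. Her value for being served is $v_j(s)\geq 0$, where $s=(s_1,\ldots,s_n)$. The functions $v_j$ are public and nondecreasing in every coordinate. For $X\subseteq N$ we write $s^X$ for the profile that agrees with $s$ on $X$ and is 0 elsewhere, and we abbreviate $s^{N\setminus\{j\}}$ to $s^{-j}$.

\begin{defn}
A valuation $v_j$ is {\bf SOS} if for every $i$, all $s_i\leq s_i'$ and all $s_{-i}\leq s'_{-i}$,
$$v_j(s_i',s_{-i})-v_j(s_i,s_{-i})\ \geq\ v_j(s_i',s'_{-i})-v_j(s_i,s'_{-i}).$$
It is {\bf subadditive} if $v_j(s^{X\cup X'})\leq v_j(s^X)+v_j(s^{X'})$ for all $s$ and all $X,X'\subseteq N$.
\end{defn}

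If $v_j$ is SOS, then for each $s$ the set function $X\mapsto v_j(s^X)$ is nonnegative, monotone and submodular. In particular, $v_j$ is subadditive.

A deterministic auction maps each reported profile $s$ to an independent set $W(s)$ of winners and to payments. It is {\em truthful} (ex-post incentive compatible and individually rational) if, whenever the others report their true signals, reporting her true signal maximizes a bidder's utility and makes it nonnegative. Utility is the bidder's true value if she wins, and zero otherwise, minus her payment. A {\em universally truthful} auction is a distribution over deterministic truthful auctions that does not depend on the reports. It has {\em ratio} $\rho$ if for every $s$,
$$\E\Big[\sum_{j\in W(s)}v_j(s)\Big]\ \geq\ \frac{\OPT(s)}{\rho},\qquad\text{where }\ \OPT(s)=\max_{O\text{ independent}}\ \sum_{j\in O}v_j(s).$$

We call $W$ {\em monotone} if a winner who raises her own signal remains a winner. The following standard fact~\cite{RTC,EFFG} allows us to ignore payments from now on.

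\begin{thm}\label{thm:payments}
A monotone rule $W$ is truthful if losers pay nothing and each winner $j$ pays $v_j(t_j,s_{-j})$, where $t_j$ is her least winning signal given $s_{-j}$.
\end{thm}

Indeed, the price does not depend on $j$'s report. Her value is at least the price when $s_j\geq t_j$, and at most the price when $s_j<t_j$.

Given $C\subseteq N$ and nonnegative weights $u=(u_k)_{k\in C}$, let $\Gr(C,u)$ be the output of the greedy algorithm. It scans $C$ by decreasing weight, breaking ties in favor of the lower index, and keeps an element whenever this preserves independence. We use three familiar properties~\cite{Oxl}.

\begin{itemize}
\item[(G1)] An element is kept if and only if it is not in the span of the elements scanned before it.
\item[(G2)] For every $t$, the kept elements of weight at least $t$ form a basis of $\{k\in C:u_k\geq t\}$. Consequently $\Gr(C,u)$ is an independent subset of $C$ of maximum weight.
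\item[(G3)] A kept element is still kept if its own weight is raised or other weights are lowered. This follows from (G1).
\end{itemize}

\section{Many Small Signals: The Sampling Auction}\label{sec:sampling}

We start with the auction of~\cite{EFFGK}, specialized to matroids.

\begin{algorithm}[H]
\caption{{\sc Sampling}}
\begin{algorithmic}[1]
\State Draw a uniformly random subset $T\subseteq N$.
\State Give each $k\notin T$ the weight $u^T_k=v_k(s^{T\cup\{k\}})$.
\State Serve the set $B(T)=\Gr(N\setminus T,u^T)$.
\end{algorithmic}
\end{algorithm}

For fixed $T$, the signal of a bidder outside $T$ affects only her own weight, so the rule is monotone by (G3). In the rest of this section we fix the profile $s$.

The analysis in~\cite{EFFGK} credits an optimal bidder $j$ with $u^T_j$ when she is not sampled, and with nothing when she is. On a matroid we can give more credit. If $j$ wins, the auction collects her whole value. If she loses, the rivals who defeat her are still available when she is sampled. The next definition measures the strength of these rivals.

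\begin{defn}
For a bidder $j$ who is not a loop of $M$, and any $T\subseteq N$, the {\bf threshold} $\tau_j(T)$ is the largest $t\geq 0$ such that
$$j\in\spn\big(\{k\in N\setminus (T\cup\{j\}):u^T_k\geq t\}\big).$$
It is 0 if there is no such $t$.
\end{defn}

\begin{lem}\label{lem:exchange}
For every independent set $O$ and every $T$, writing $B=B(T)$,
$$\sum_{k\in B}v_k(s)\ \geq\ \sum_{j\in O\cap B}v_j(s)+\sum_{j\in O\setminus B}\tau_j(T).$$
\end{lem}

\begin{proof}
For $t>0$ let
$$C_t=\{k\notin T:u^T_k\geq t\},\qquad B_t=B\cap C_t,\qquad J_t=\{j\in O\setminus B:\tau_j(T)\geq t\}.$$
By the definition of thresholds $J_t\subseteq\spn(C_t)$, and by (G2) this span has rank $|B_t|$. The sets $J_t$ and $O\cap B_t$ are disjoint, and their union is an independent subset of $\spn(C_t)$. Hence $|J_t|\leq|B_t|-|O\cap B_t|=|B_t\setminus O|$. Integrating over $t$,
$$\sum_{j\in O\setminus B}\tau_j(T)\ \leq\ \sum_{k\in B\setminus O}u^T_k\ \leq\ \sum_{k\in B\setminus O}v_k(s).$$
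Adding the values of the bidders in $O\cap B$ to both sides gives the lemma.
\end{proof}

\begin{lem}\label{lem:min}
For every independent set $O$, the expected welfare of {\sc Sampling} is at least $\sum_{j\in O}\mu_j$, where
$$\mu_j=\E\left[\min\Big\{v_j(s^{T\cup\{j\}}),\ \tfrac12 v_j(s)\Big\}\right]$$
and the expectation is over a uniformly random $T\subseteq N\setminus\{j\}$.
\end{lem}

\begin{proof}
For $j\in O$, let $r_j(T)=v_j(s)$ if $j\in B(T)$, and $r_j(T)=\tau_j(T)$ otherwise. By Lemma~\ref{lem:exchange} the welfare is at least $\sum_{j\in O}r_j(T)$. It suffices to show that for every $T$ not containing $j$,
\begin{equation}\label{eq:pair}
\tfrac12\big(r_j(T)+r_j(T\cup\{j\})\big)\ \geq\ \min\big\{u^T_j,\ \tfrac12v_j(s)\big\}.
\end{equation}
If $j\in B(T)$, the left-hand side is at least $v_j(s)/2$. If $j\notin B(T)$, then by (G1) she is spanned by other unsampled bidders of weight at least $u^T_j$, so $r_j(T)=\tau_j(T)\geq u^T_j$. Moving $j$ into the sample leaves the set of other unsampled bidders unchanged, and can only raise their weights. Therefore $r_j(T\cup\{j\})=\tau_j(T\cup\{j\})\geq u^T_j$ as well, and \eqref{eq:pair} follows.
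\end{proof}

So far we have used only that the valuations are nondecreasing. The quantity $\mu_j$ involves a single valuation, and we bound it in terms of the following parameter.

\begin{defn}\label{def:peak}
The {\bf peak} of bidder $j$ at $s$ is $w_j(s)=\max_{i\in N}v_j(s^{\{i\}})$.
\end{defn}

Note that $w_j(s)\leq v_j(s)$. We need one inequality about random signs.

\begin{lem}\label{lem:signs}
Let $a_1,\ldots,a_n\in[0,w]$, and let $\varepsilon_1,\ldots,\varepsilon_n$ be independent uniform signs. Then
$$\E\Big|\sum_i\varepsilon_ia_i\Big|\ \leq\ \frac14\sum_ia_i+\frac34w.$$
\end{lem}

\begin{proof}
The function $a\mapsto\E|\sum_i\varepsilon_ia_i|-\frac14\sum_ia_i$ is convex, so its maximum over $[0,w]^n$ is attained at a vertex. It therefore suffices to prove $g(m)\leq(m+3)/4$ for all $m\geq0$, where $g(m)=\E|S_m|$ and $S_m$ is a sum of $m$ independent uniform signs.

Conditioning on $S_m$ gives $g(m+1)=g(m)+\Pr[S_m=0]$, so $g(0)=0$ and $g(1)=1$. For odd $m$ we have $\Pr[S_m=0]=0$. We also have $\Pr[S_{m+1}=0]\leq\frac12$, since at most one value of the last sign makes the sum zero. Thus $g(m+1)=g(m)$ and $g(m+2)\leq g(m)+\frac12$ for odd $m$, and the bound follows by induction.
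\end{proof}

\begin{lem}\label{lem:sos}
If $v_j$ is SOS, then $\mu_j\geq\big(7v_j(s)-3w_j(s)\big)/16$.
\end{lem}

\begin{proof}
Write $V=v_j(s)$ and $w=w_j(s)$. Order the bidders with $j$ first, and let $P_i$ be the set of bidders before $i$. Put
$$a_j=v_j(s^{\{j\}}),\qquad a_i=v_j(s^{P_i\cup\{i\}})-v_j(s^{P_i})\quad\text{for } i\neq j.$$
These numbers are nonnegative and sum to $V$, and by submodularity $a_i\leq v_j(s^{\{i\}})\leq w$. Moreover $v_j(s^X)\geq\sum_{i\in X}a_i$ for every $X$ containing $j$. To see this, add the elements of $X$ in order: each $i\neq j$ is added to a subset of $P_i$, and so contributes at least $a_i$.

For $i\neq j$ let $\varepsilon_i=1$ if $i\in T$ and $\varepsilon_i=-1$ otherwise, and let $\varepsilon_j$ be one more independent uniform sign. With $Z=\sum_i\varepsilon_ia_i$ we get
$$v_j(s^{T\cup\{j\}})\ \geq\ \sum_i\frac{1+\varepsilon_i}{2}\,a_i\ =\ \frac{V+Z}{2}.$$
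Hence
$$\mu_j\ \geq\ \frac V2+\frac12\,\E[\min\{Z,0\}]\ =\ \frac V2-\frac14\,\E|Z|\ \geq\ \frac V2-\frac{V+3w}{16}\ =\ \frac{7V-3w}{16},$$
where the first equality uses the symmetry of $Z$, and the second inequality is Lemma~\ref{lem:signs}.
\end{proof}

\begin{rem}
At $w_j(s)=v_j(s)$ the bound is $v_j(s)/4$, and this loss really occurs. Take one item and two bidders, with $v_1=s_2\in\{0,1\}$ and $v_2$ equal to a small positive constant. At $s_2=1$, bidder 1 wins only if bidder 2 is sampled and she herself is not.
\end{rem}

\section{One Large Signal: The Source Auction}\label{sec:source}

In this section we show how to collect one third of the optimum with respect to the peaks. The argument works for a wider class of weights, and does not use submodularity.

\begin{defn}
Functions $w_1,\ldots,w_n$ of the signal profile are {\bf single-source} if
$$w_j(s)=F_j\Big(s_j,\ \max_{i\neq j}g_{ji}(s_i)\Big),$$
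where each $g_{ji}$ is real-valued and nondecreasing, and each $F_j$ is nonnegative and nondecreasing in both arguments. The {\bf source} $\sigma_j(s)$ of $j$ is the least index $i\neq j$ attaining the maximum.
\end{defn}

The peaks are single-source: take $g_{ji}(s_i)=v_j(s^{\{i\}})$ and $F_j(s_j,m)=\max\{v_j(s^{\{j\}}),m\}$. A bidder's source changes with the profile, so the graph of sources cannot be colored in advance. It does, however, change in a restricted way. The following properties are immediate from the definition and the fixed tie-breaking.

\begin{itemize}
\item[(S1)] $\sigma_j(s)$ does not depend on $s_j$.
\item[(S2)] For $k\neq j$, raising $s_j$ either leaves $\sigma_k$ unchanged or changes it to $j$.
\item[(S3)] For $k\neq j$ we have $w_k(s^{-j})\leq w_k(s)$, with equality if $\sigma_k(s)\neq j$.
\end{itemize}

\begin{defn}
Bidder $j$ is a {\bf contender} at $s$ if $j\in\Gr(N,z^j)$, where $z^j_j=w_j(s)$ and $z^j_k=w_k(s^{-j})$ for $k\neq j$.
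\end{defn}

A contender who raises her signal remains a contender, but the set of contenders need not be independent. As we show below, it becomes independent once we make sure that no winner is the source of another. We do this with a random order, in which a bidder withdraws whenever she precedes her own source.

\begin{algorithm}[H]
\caption{{\sc Source}$(w)$}
\begin{algorithmic}[1]
\State Draw a uniformly random order $\prec$ on $N$.
\State Call bidder $j$ {\em withdrawn} if $j\prec\sigma_j(s)$.
\State Serve every contender $j$ such that $j$ is not withdrawn and $\sigma_j(s)$ is withdrawn.
\end{algorithmic}
\end{algorithm}

\begin{lem}\label{lem:feasible}
For every order and every profile, the winners of {\sc Source}$(w)$ form an independent set.
\end{lem}

\begin{proof}
Winners are not withdrawn and their sources are, so no winner is the source of a winner. By (S3), $z^j_k=w_k(s)$ for any two winners $j$ and $k$. Suppose that the winners contain a circuit $C$, and let $j$ be the member of $C$ that is scanned last under the weights $w(s)$. The weights $z^j$ agree with $w(s)$ on $C$, so $j$ is also the last member of $C$ scanned under $z^j$. Since $j\in\spn(C\setminus\{j\})$, property (G1) shows that $j$ is not a contender, a contradiction.
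\end{proof}

\begin{lem}\label{lem:monotone}
For every order, {\sc Source}$(w)$ is monotone.
\end{lem}

\begin{proof}
Let $j$ win at $s$, and put $k=\sigma_j(s)$. Then $k\prec j$ and $k\prec\sigma_k(s)$. Now raise $s_j$. The weight $z^j_j$ does not decrease and the other coordinates of $z^j$ do not change, so $j$ remains a contender by (G3). By (S1) her source is still $k$, so she is still not withdrawn. By (S2) the new source of $k$ is either $\sigma_k(s)$ or $j$. Since $k$ precedes both, $k$ is still withdrawn, and $j$ still wins.
\end{proof}

\begin{lem}\label{lem:third}
Suppose that $w_j(s)\leq v_j(s)$ for all $j$. Then for every independent set $O$, the expected welfare of {\sc Source}$(w)$ at $s$ is at least $\frac13\sum_{j\in O}w_j(s)$.
\end{lem}

\begin{proof}
Let $G=\Gr(N,w(s))$. By (S3) and (G3), every $j\in G$ is a contender. Put $k=\sigma_j(s)$ and $\ell=\sigma_k(s)$. Neither depends on the order, and $k\notin\{j,\ell\}$. Bidder $j$ wins exactly when $k$ precedes both $j$ and $\ell$. This has probability $\frac13$ if $\ell\neq j$, and $\frac12$ if $\ell=j$. The expected welfare is therefore at least
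$$\frac13\sum_{j\in G}v_j(s)\ \geq\ \frac13\sum_{j\in G}w_j(s)\ \geq\ \frac13\sum_{j\in O}w_j(s),$$
where the last inequality is (G2).
\end{proof}

These lemmas already settle the case in which the valuations themselves are single-source. The matching lower bound is Feldman's.

\begin{thm}[{Feldman \cite[Theorem 3.9]{Fel}}]\label{thm:lower}
For every $\rho<3$ there is a single-item instance on which no universally truthful auction has ratio $\rho$. It has three bidders arranged on a cycle, each with a linear valuation that depends only on her own signal and her successor's.
\end{thm}

\begin{thm}\label{thm:single}
For every matroid and all single-source valuations there is a universally truthful auction with ratio 3. No smaller ratio holds for this class.
\end{thm}

\begin{proof}
Run {\sc Source}$(v)$. By Lemmas~\ref{lem:feasible} and~\ref{lem:monotone} and Theorem~\ref{thm:payments} it is feasible and universally truthful, and by Lemma~\ref{lem:third} it has ratio 3. For the lower bound, the valuations in Theorem~\ref{thm:lower} are single-source, and a single item is a matroid of rank one.
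\end{proof}

\section{The General Case}\label{sec:general}

\subsection{The Algorithm}

The guarantee of {\sc Sampling} decreases with the peaks, and that of {\sc Source} increases with them. Both are linear and both hold for the same set $O$, so we can mix the auctions in a proportion that makes the peaks cancel.

\begin{algorithm}[H]
\caption{{\sc MatroidAuction}$(\theta)$}
\begin{algorithmic}[1]
\State With probability $\theta$, run {\sc Sampling}.
\State Otherwise run {\sc Source}$(w)$, where $w_1,\ldots,w_n$ are the peaks of Definition~\ref{def:peak}.
\State Charge the payments of Theorem~\ref{thm:payments} for the deterministic rule that was drawn.
\end{algorithmic}
\end{algorithm}

We can now prove our main result.

\begin{thm}\label{thm:main}
For every matroid and all SOS valuations, {\sc MatroidAuction}$(16/25)$ is universally truthful and has ratio $25/7$. Given oracles for the valuations and for independence, it runs in time polynomial in $n$ and in the logarithm of the number of signals per bidder.
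\end{thm}

\begin{proof}
The initial coin, the set $T$ and the order $\prec$ are drawn independently of the reports. Each outcome gives a feasible monotone rule, by Section~\ref{sec:sampling} and Lemmas~\ref{lem:feasible} and~\ref{lem:monotone}. Universal truthfulness follows from Theorem~\ref{thm:payments}.

Fix $s$, and let $O$ be an optimal independent set. By Lemmas~\ref{lem:min}, \ref{lem:sos} and~\ref{lem:third}, the expected welfare is at least
$$\sum_{j\in O}\left(\frac{16}{25}\cdot\frac{7v_j(s)-3w_j(s)}{16}+\frac{9}{25}\cdot\frac{w_j(s)}{3}\right)\ =\ \frac{7}{25}\sum_{j\in O}v_j(s)\ =\ \frac7{25}\,\OPT(s).$$

As for the running time, {\sc Sampling} needs at most $n$ value queries and one run of the greedy algorithm. {\sc Source} needs the $O(n^2)$ values $v_j(s^{\{i\}})$ and $v_j(s^\emptyset)$, and $n$ runs of the greedy algorithm. By monotonicity, each winner's least winning signal can be found by binary search.
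\end{proof}

\subsection{Subadditive Valuations}

Submodularity was used only in Lemma~\ref{lem:sos}. A weaker form of that lemma holds under subadditivity, and is still enough to beat 4.

\begin{lem}\label{lem:subadditive}
If $v_j$ is subadditive, then $\mu_j\geq\big(5v_j(s)-w_j(s)\big)/16$.
\end{lem}

\begin{proof}
Write $V=v_j(s)$, $w=w_j(s)$ and $R=N\setminus\{j\}$, and let $f(X)=v_j(s^{X\cup\{j\}})$ for $X\subseteq R$. Then $f$ is monotone and subadditive, and
$$f(R)=V,\qquad f(\emptyset)\leq w\leq V,\qquad f(X\cup\{i\})\leq f(X)+w.$$
Starting from the empty set, add elements of $R$ one at a time, and let $X_1$ be the first set with $f(X_1)\geq(V-w)/2$. The displayed inequalities give $f(X_1)\leq(V+w)/2$, whether or not $X_1$ is empty. By subadditivity, $X_2=R\setminus X_1$ also satisfies $f(X_2)\geq(V-w)/2$.

Let $T\subseteq R$ be uniformly random. For any $X\subseteq R$, the sets $X\cap T$ and $X\setminus T$ have the same distribution, and at least one of them has $f$-value at least $f(X)/2$. Hence
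$$\Pr\big[f(X\cap T)\geq f(X)/2\big]\ \geq\ \tfrac12.$$
Taking $X=R$ gives $\Pr[f(T)\geq V/2]\geq\frac12$. The events for $X=X_1$ and $X=X_2$ are independent, so $\Pr[f(T)\geq(V-w)/4]\geq\frac34$. Therefore
$$\mu_j=\int_0^{V/2}\Pr[f(T)\geq t]\,dt\ \geq\ \frac12\cdot\frac V2+\frac14\cdot\frac{V-w}{4}\ =\ \frac{5V-w}{16},$$
as required.
\end{proof}

\begin{thm}\label{thm:subadditive}
For every matroid and all subadditive valuations, {\sc MatroidAuction}$(16/19)$ is universally truthful and has ratio $19/5$.
\end{thm}

\begin{proof}
Truthfulness is proved as in Theorem~\ref{thm:main}. For an optimal set $O$, Lemmas~\ref{lem:min}, \ref{lem:subadditive} and~\ref{lem:third} bound the expected welfare from below by
$$\sum_{j\in O}\left(\frac{16}{19}\cdot\frac{5v_j(s)-w_j(s)}{16}+\frac3{19}\cdot\frac{w_j(s)}3\right),$$
which equals $\frac5{19}\OPT(s)$.
\end{proof}

\section{Discussion and Open Problems}

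The main problem we leave open is whether matroids are any harder than a single item. By Theorems~\ref{thm:lower} and~\ref{thm:main}, the optimal universally truthful ratio for SOS valuations lies between 3 and $25/7$. Our analysis reaches 3 at both ends of the range of peaks. If every optimal bidder's peak is at most $5/9$ of her value, {\sc Sampling} alone obtains a third of the optimum, by Lemmas~\ref{lem:min} and~\ref{lem:sos}. If every optimal bidder's peak equals her value, {\sc Source} alone does. One obstacle to reaching 3 everywhere is that a winner, by raising her signal, can move other bidders from one regime to the other. A choice between the two auctions that depends on the reports therefore need not be monotone. Nor can Lemma~\ref{lem:sos} be sharpened enough to improve the mixture: it holds with equality for a value that comes from one outside signal, and for a value that is the sum of three equal outside signals.

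Our auctions also rely on the valuation functions being public, since bidder $j$'s source is computed from $v_j$. A bidder who could misreport her valuation could choose a source that happens to be withdrawn. It would be interesting to know whether ratio 3 can be achieved with universal truthfulness for single-source valuations that are private.

\end{document}
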